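\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{theorem*}[1]{\smallskip\noindent{\bf #1.}\it}{\medskip}

\renewcommand\Im{{\mathrm{Im\,}}}
\renewcommand\Re{{\mathrm{Re\,}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\re{{\mathrm e}}
\newcommand\be{{\mathbf e}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\tr{\triangleright}
\newcommand\tl{\triangleleft}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
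\newcommand\cY{\mathcal Y}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Admissible spaces]{Zeros of perturbed sine functions:
a description of all admissible spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D15, Secondary 42A38, 46J05}
\keywords{Entire functions, asymptotics of zeros, Wiener's lemma,
Volterra convolution}

\begin{abstract}
We find all Banach spaces $X\hookrightarrow L_1(0,1)$ such that, for
$\al\in\bC$ and $f\in X$, the zeros of
$\sin(z-\al)+\int_0^1f(t)\re^{iz(1-2t)}\,dt$ deviate from $\al+\pi n$ by the
Fourier coefficients of a function in $X$ that is small together with~$f$.
Such a space need not be a convolution algebra. For algebras invariant under
multiplication by~$t$, the exact condition is the validity of Wiener's lemma.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the zeros of the entire functions
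\begin{equation}\label{eq:F}
  F_{f,\al}(z):=\sin(z-\al)+\int_0^1f(t)\re^{iz(1-2t)}\,dt,
\end{equation}
where $\al\in\bC$ and $f\in L_1:=L_1(0,1)$. Up to a constant factor, these are
the Fourier--Stieltjes transforms of the measures on $[-1,1]$ that consist of an
integrable density and nonzero masses at both endpoints. They arise as
characteristic determinants of Sturm--Liouville and Dirac operators \cite{Ma,Hr}.

By Rouch\'e's theorem (see \cite[Lemma~2.1]{HM04}), the zeros of $F_{f,\al}$,
repeated according to multiplicity, can be written as $\al+\pi n+\zeta_n$,
$n\in\bZ$, with $\zeta_n\to0$ as $|n|\to\infty$. We call any such labelling an
\emph{enumeration}; two enumerations differ at finitely many places. Put
$F_f:=F_{f,0}$ and let $M$ denote multiplication by $i(1-2t)$. Then
\begin{equation}\label{eq:shift}
  F_{f,\al}(z+\al)=F_{\re^{\al M}f}(z),
\end{equation}
so the value of $\al$ is immaterial for Banach spaces invariant under
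multiplication by~$t$. We write $\om_n(t):=\re^{2\pi int}$,
$e_n(h):=\int_0^1h\,\om_{-n}\,dt$ and $\be(h):=(e_n(h))_{n\in\bZ}$.

Levin and Ostrovski\u\i~\cite{LO} showed that $(\zeta_n)\in\ell_{p/(p-1)}$ if
$f\in L_p$, $1<p\le2$. Hryniv and Mykytyuk~\cite{HM04} obtained an exact
description of the remainders for every Banach space $X\hookrightarrow L_1$ with
the following properties:
\begin{itemize}
\item[(A1)] $X$ is closed under the cyclic convolution $*$;
\item[(A2)] multiplication by $t$ is bounded in $X$;
\item[(A3)] the trigonometric polynomials form a dense subset of $X$.
\end{itemize}
In our normalization their results read as follows.

\begin{theorem*}{Theorem~A}
Let $X$ satisfy {\rm(A1)--(A3)}.
{\rm(i)} If $f\in X$, then the zeros of $F_f$ are $\pi n+e_n(g)$ with $g\in X$.
{\rm(ii)} Near any $f$ for which these zeros are simple, $g$ can be chosen to
depend continuously on $f$.
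{\rm(iii)} Every $g\in X$ arises in this way from a unique $f\in X$.
\end{theorem*}

The journal version \cite{HM09} treats a class of spaces that also includes
$L_\infty$, and studies the mapping $g\mapsto f$. Analyticity and Lipschitz
estimates for this mapping in $L_2$ can be found in \cite{Hr}, and Lipschitz
estimates for more general sine-type functions in \cite{Bu}. To our knowledge,
only sufficient conditions on $X$ have been given so far.

Our purpose is to give conditions that are necessary and sufficient. We call a
Banach space $X\hookrightarrow L_1$ \emph{admissible} if, for every $\al\in\bC$,
\begin{itemize}
\item[(Z1)] for each $f\in X$ and each enumeration of the zeros of $F_{f,\al}$
  there is $g\in X$ with $\zeta_n=e_n(g)$, $n\in\bZ$;
\item[(Z2)] the enumerations can be chosen so that $\|g\|_X\to0$ as
  $\|f\|_X\to0$.
\end{itemize}
These are statement (i) of Theorem~A and statement (ii) at the single point $f=0$.
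The answer involves the two Volterra convolutions
\[
  (f\tr h)(t):=\int_0^tf(t-s)h(s)\,ds,\qquad
  (f\tl h)(t):=\int_t^1f(1+t-s)h(s)\,ds,
\]
whose sum is $f*h$. The corresponding powers are denoted by $f^{\tr k}$,
$f^{\tl k}$ and $f^{*k}$.

\begin{theorem}\label{thm:main}
A Banach space $X\hookrightarrow L_1$ is admissible if and only if the following
holds for every $f\in X$:
\begin{itemize}
\item[(B1)] the functions $t(1-t)$ and $tf$ belong to $X$;
\item[(B2)] $t(1-t)f^{*k}\in X$ for all $k\ge1$, and
\[
  \limsup_{k\to\infty}\|t(1-t)f^{*k}\|_X^{1/k}\le\max_{n\in\bZ}|e_n(f)|;
\]
\item[(B3)] $(1-t)f^{\tr k}\in X$ and $tf^{\tl k}\in X$ for all $k\ge1$, and
\[
  \lim_{k\to\infty}\|(1-t)f^{\tr k}\|_X^{1/k}
  =\lim_{k\to\infty}\|tf^{\tl k}\|_X^{1/k}=0.
\]
\end{itemize}
\end{theorem}

Thus (A2) is necessary, whereas (A1) and (A3) are not. For instance, $L_1$ with
the weight $t^{-a}(1-t)^{-b}$, $a,b\ge0$, is admissible exactly when $a,b\le1$,
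although it is an algebra only for $a=b=0$ (Example~\ref{ex:weight}).

For algebras the criterion becomes simpler and (Z2) is superfluous. A Banach
space $Y\hookrightarrow L_1$ will be called a \emph{Wiener algebra} if it is
closed under $*$, contains all $\om_n$, and obeys Wiener's lemma: whenever
$y\in Y$ and $1+e_n(y)\ne0$ for all $n$, the numbers $e_n(y)/(1+e_n(y))$ are the
Fourier coefficients of an element of $Y$.

\begin{theorem}\label{thm:alg}
Assume that $X$ satisfies {\rm(A1)} and {\rm(A2)}. Then {\rm(Z1)} holds for
$\al=0$ if and only if $X$ is a Wiener algebra, and in that case $X$ is
admissible.
\end{theorem}

Hence Wiener's lemma is the exact substitute for (A3) in Theorem~A(i).
Example~\ref{ex:fail} shows that (A3) cannot simply be dropped, even for separable
spaces containing all trigonometric polynomials.

The other two parts of Theorem~A remain true in every admissible space.

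\begin{theorem}\label{thm:cont}
Assume that $X$ is admissible, that $f_0,g_0\in X$, and that $\pi n+e_n(g_0)$ are
the zeros of $F_{f_0}$ and are simple. Then there are a neighbourhood $\cO$ of
$f_0$ and an analytic mapping $\phi:\cO\to X$ with $\phi(f_0)=g_0$ such that
$\pi n+e_n(\phi(f))$ are the zeros of $F_f$ for all $f\in\cO$.
\end{theorem}

The converse statement needs no substitute for (A3) at all.

\begin{theorem}\label{thm:inv}
Assume that $X$ is admissible, or that it satisfies {\rm(A1)} and {\rm(A2)}. Then
for every $g\in X$ there is a unique $f\in X$ such that $\pi n+e_n(g)$ are the
zeros of $F_f$. It is given by
\begin{equation}\label{eq:inv}
  f=\frac1{2i}\sum_{j=1}^\infty\frac{(-U(g))^{\tr j}}{j!},\qquad
  U(g):=\sum_{k=1}^\infty\frac{(2i)^k}{k!}\,t^{k-1}g^{*k}.
\end{equation}
The mapping $g\mapsto f$ is entire in $X$ and Lipschitz on bounded sets.
\end{theorem}

The idea of solving the equations for all the zeros at once in a convolution
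algebra comes from \cite{HM04}. Formula \eqref{eq:inv} is a continuous analogue of
Newton's identities. The main step is the proof of necessity. It uses a category
argument, in the spirit of the theory of functions operating on Banach algebras
\cite{HKKR,Ka}, to show that a character other than the $e_n$ cannot exist. From
Theorem~A we shall use only part (iii) for $X=L_1$.

Section~\ref{sec:aux} collects the tools. Theorems~\ref{thm:main}--\ref{thm:cont}
are proved in Section~\ref{sec:proofs} and Theorem~\ref{thm:inv} in
Section~\ref{sec:inv}. Section~\ref{sec:ex} contains examples and indicates what
is left open.

\section{Auxiliary results}\label{sec:aux}

We allow a constant in the product inequality of a Banach algebra and write
$\delta$ for the adjoined unit. A \emph{character} is a nonzero multiplicative
linear functional. A commutative Banach algebra is \emph{radical} if it has no
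characters, that is, if all spectral radii vanish; $(L_1,\tr)$ and $(L_1,\tl)$ are
classical examples. The reflection $t\mapsto1-t$ interchanges $\tr$ and $\tl$.
Inclusions such as $tX\subset X$ give bounded operators by the closed graph
theorem, and then $X$ is invariant under multiplication by entire functions.

Let $Y\hookrightarrow L_1$ be a Banach algebra under $*$ containing all $\om_n$.
Since $y*\om_n=e_n(y)\om_n$, a character of $Y$ either is one of the $e_n$ or
vanishes on all $\om_n$. In the latter case we call it \emph{singular}. The
algebra $Y$ is a Wiener algebra if and only if it has no singular characters.
Sufficiency follows from Gelfand's theory. Conversely, Wiener's lemma implies that
\begin{equation}\label{eq:radius}
  \lim_{k\to\infty}\|y^{*k}\|_Y^{1/k}=\|\be(y)\|_\infty,\qquad y\in Y,
\end{equation}
so that $|\chi(y)|\le\|\be(y)\|_\infty$ for each character $\chi$. By the
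Riemann--Lebesgue lemma, such a $\chi$ is not singular.

Put $\hat h(z):=\int_0^1h(t)\re^{iz(1-2t)}\,dt$. Then
\begin{equation}\label{eq:hat}
  \hat h(\pi n+\zeta)=(-1)^ne_n(\re^{\zeta M}h),\qquad \hat h{}'=\widehat{Mh},
\end{equation}
and $\hat h(z)=\mathrm o(\re^{|\Im z|})$ as $|z|\to\infty$
\cite[Lemma~1.3.1]{Ma}. As $\hat\om_n(z)=\sin z/(z-\pi n)$, the identity
\begin{equation}\label{eq:pf}
  \sum_{n\in\bZ}\frac{e_n(h)}{(z-\pi n)^k}
  =\frac{(-1)^{k-1}}{(k-1)!}\frac{d^{k-1}}{dz^{k-1}}\frac{\hat h(z)}{\sin z},
  \qquad k\ge2,
\end{equation}
holds for trigonometric polynomials, and hence for all $h\in L_1$.

\begin{lemma}\label{lem:prod}
Assume that $f,g\in L_1$ and that $\pi n+\zeta_n$, with $\zeta_n=e_n(g)$, are the
zeros of $F_f$. Then
\begin{equation}\label{eq:prod}
  F_f(z)=\sin z\,\exp\Bigl(-\frac{\hat g(z)}{\sin z}\Bigr)
  \prod_{n\in\bZ}\Bigl(1-\frac{\zeta_n}{z-\pi n}\Bigr)\re^{\zeta_n/(z-\pi n)}.
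\end{equation}
Moreover, with $U(g)$ as in \eqref{eq:inv} and
$V(g):=\sum_{k\ge1}\frac{(-2i)^k}{k!}(1-t)^{k-1}g^{*k}$,
\begin{equation}\label{eq:exp}
  \delta+2if=\exp_\tr(-U(g)),\qquad \delta-2if=\exp_\tl(-V(g)).
\end{equation}
\end{lemma}

\begin{proof}
The residue of $\hat g/\sin$ at $\pi n$ is $\zeta_n$. Therefore the right-hand side
$G$ of \eqref{eq:prod} is entire and has the same zeros as $F_f$. If $z\to\infty$
outside the discs $|z-\pi n|<1$, then $\hat f/\sin$, $\hat g/\sin$ and
$\sum|\zeta_n|^2|z-\pi n|^{-2}$ tend to $0$, so that $G/F_f\to1$. The maximum
principle on the discs and Liouville's theorem give $G=F_f$.

Extend the functions periodically to $(0,\infty)$ and let $\cL$ be the Laplace
transform. For $p=2iz$ with $\Re p>0$ we have $\hat h(z)/\sin z=2i\,\cL h(p)$. Let
$u$ be the sum on $(0,\infty)$ of the series for $U(g)$. This series converges
absolutely in $L_1(\bR_+,\re^{-\sigma t}dt)$ if $\sigma>2\|g\|_{L_1}$. For large
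$\Re p$ we expand the logarithms of the factors in \eqref{eq:prod} and apply
\eqref{eq:pf} to $h=g^{*k}$. This gives
\[
  1+2i\,\cL f(p)=\exp\Bigl(-\sum_{k\ge1}\frac{(2i)^k}{k!}
  \cL(t^{k-1}g^{*k})(p)\Bigr)=\re^{-\cL u(p)}.
\]
Hence $\delta+2if=\exp(-u)$ in the unitization of the convolution algebra
$L_1(\bR_+,\re^{-\sigma t}dt)$. Restriction to $(0,1)$ yields the first formula in
\eqref{eq:exp}. The second follows on passing to $-F_f(-z)$, which replaces $f$ and
$g$ by $-f(1-t)$ and $-g(1-t)$.
\end{proof}

The next lemma is a variant of a theorem of Arendt and Nikolski \cite{AN}. The
use of absolutely convergent sums of point evaluations goes back to \cite{BSZ}.

\begin{lemma}\label{lem:an}
Let $E\hookrightarrow E_0$ be Banach spaces, $B$ an open ball in a Banach space, and
$\varphi:B\to E_0$ a bounded analytic mapping. If $\varphi$ sends a dense subset $D$
of $B$ into a bounded subset of $E$, then $\varphi$ is an analytic mapping into $E$.
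\end{lemma}

\begin{proof}
Let $W$ be the closed span in $H^\infty(B)^*$ of the point evaluations $\nu_x$,
$x\in B$. By Cauchy's estimates, $x\mapsto\nu_x$ is analytic. For $l\in W^*$ the
function $\psi(x):=l(\nu_x)$ is in $H^\infty(B)$ and $l(\nu)=\nu(\psi)$ on $W$, so
that $\|l\|\le\sup_D|\psi|$. Thus the operator $S:\ell_1(D)\to W$,
$Sc:=\sum c_x\nu_x$, has an adjoint that is bounded below, and so $S$ is onto. Put
$\Lambda(Sc):=\sum c_x\varphi(x)\in E$. For $l_0\in E_0^*$ we have
$l_0(\Lambda Sc)=(Sc)(l_0\circ\varphi)$. It follows that $\Lambda$ is well defined
and that $\Lambda\nu_x=\varphi(x)$ for all $x\in B$. By the open mapping theorem,
$\Lambda:W\to E$ is bounded.
\end{proof}

Let $\star$ denote convolution on the line, functions on $(0,1)$ being extended by
zero, and let $\tau$ be the variable on the line. Multiplication by $\tau$ is a
derivation for $\star$, and multiplication by $\re^{\beta\tau}$ is an automorphism.
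The \emph{pieces} of a compactly supported function $w$ are the functions
$w_j(t):=w(t+j)$ on $(0,1)$, and we put $\Per w:=\sum_jw_j$. If
$w=f_1\star\dots\star f_k$, then
\[
  \Per w=f_1*\dots*f_k,\quad w_0=f_1\tr\cdots\tr f_k,\quad
  w_{k-1}=f_1\tl\cdots\tl f_k .
\]
Since $\Per(\re^{\beta\tau}w)=\re^{\beta t}\sum_j\re^{\beta j}w_j$, a Vandermonde
argument shows that, if $tX\subset X$,
\begin{equation}\label{eq:sep}
  \Per(\re^{\beta\tau}w)\in X\ \text{ for all }\beta\in\bC
  \quad\Longrightarrow\quad w_j\in X\ \text{ for all }j.
\end{equation}
Put $P_k(\tau):=(\tau-1)\cdots(\tau-k+1)$. The following property will replace (A1)
and (A2):
\begin{itemize}
\item[(P)] $tX\subset X$, and for $f\in X$ and $k=2,3$ all pieces of
  $P_kf^{\star k}$ belong to $X$.
\end{itemize}

\begin{lemma}\label{lem:P}
Property {\rm(P)} holds in each of the following cases:
{\rm(a)} $X$ satisfies {\rm(A1)} and {\rm(A2)};
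{\rm(b)} $X$ satisfies {\rm(B1)--(B3)};
{\rm(c)} $X$ is admissible.
In case {\rm(b)} the pieces of $P_kf^{\star k}$ lie in $X$ for all $k\ge2$.
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:sep} to $w=f^{\star k}$, for which
$\Per(\re^{\beta\tau}w)=(\re^{\beta t}f)^{*k}$.

(b) In the same way, (B2) shows that $t(1-t)(f^{\star k})_j\in X$ for all $j$. The
polynomial $P_k(t+j)$ is divisible by $t(1-t)$ for $0<j<k-1$, by $1-t$ for $j=0$,
and by $t$ for $j=k-1$. The last two cases are covered by (B3).

(c) If $\|f\|_{L_1}$ is small, then each function $\sin\zeta+e_n(\re^{\zeta M}f)$
has exactly one zero in the unit disc. By the argument principle this zero is
$e_n(\Psi(f))$, where
\begin{align*}
  \Psi(f)&:=\sum_{k=1}^\infty\frac{(-1)^k}{2\pi ik}\oint_{|\zeta|=1}
  \frac{(\re^{\zeta M}f)^{*k}}{\sin^k\zeta}\,d\zeta\\
  &\phantom:=-f-i\Per(P_2f^{\star2})+\tfrac23\Per(P_3f^{\star3})+\cdots.
\end{align*}
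Here we used that
$(\re^{\zeta M}f)^{*k}=\Per(\re^{i\zeta(k-2\tau)}f^{\star k})$, and that the residue
of $\re^{i\zeta(k-2\tau)}/\sin^k\zeta$ at the origin equals $1$, $-2iP_2(\tau)$ and
$-2P_3(\tau)$ for $k=1,2,3$.

Fix $f\in X$ and $\al\in\bC$. By (Z2), \eqref{eq:shift} and \eqref{eq:hat}, the
function $\la\mapsto\Psi(\la\re^{\al M}f)$ is bounded in $X$ near $\la=0$. By
Lemma~\ref{lem:an} its Taylor coefficients belong to $X$. The first of them shows
that $\re^{\al M}X\subset X$ for all $\al$. By Baire's theorem,
$\|\re^{\al M}f\|_X$ is bounded on a dense subset of some disc in the $\al$-plane.
Lemma~\ref{lem:an} then gives $M\re^{\al M}f\in X$ for $\al$ in this disc, whence
$Mf\in X$. The second and third coefficients show that
$\Per(\re^{\beta\tau}P_kf^{\star k})\in X$ for $k=2,3$ and all $\beta$, and
\eqref{eq:sep} applies.
\end{proof}

Let $\circ$ be any of the products $*$, $\tr$, $\tl$. We denote by $X_\circ$ the set
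of all functions
\[
  f+\sum_{j=1}^\infty f_j\circ h_j\qquad\text{with}\qquad
  \|f\|_X+\sum_{j=1}^\infty\|f_j\|_X\|h_j\|_X<\infty,
\]
normed by the infimum of the latter sums. This is a Banach space, and
$X\hookrightarrow X_\circ\hookrightarrow L_1$. Under (A1) we have $X_*=X$ with
equivalent norms.

\begin{lemma}\label{lem:alg}
Assume {\rm(P)}. Then $X_\circ$ is a Banach algebra under $\circ$, none of whose
characters vanishes on $X$. The spaces $X_\tr$ and $X_\tl$ are invariant under
multiplication by $t$, and
\begin{equation}\label{eq:incl}
  tX_*\subset X_\tr,\quad(1-t)X_*\subset X_\tl,\quad
  (1-t)X_\tr\subset X,\quad tX_\tl\subset X.
\end{equation}
In particular, $t(1-t)X_*\subset X$.
\end{lemma}

\begin{proof}
By polarization and the closed graph theorem, the pieces of
$P_k\cdot(f_1\star\dots\star f_k)$, $k=2,3$, are bounded multilinear mappings
$X^k\to X$. For $k=2$ these pieces are $(t-1)(f_1\tr f_2)$ and $t(f_1\tl f_2)$,
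which proves the last two inclusions in \eqref{eq:incl}. Multiplication by $t$ is a
derivation for $\tr$, and multiplication by $1-t$ is a derivation for $\tl$. This
gives the invariance of $X_\tr$ and $X_\tl$. The first two inclusions now follow
from $f*h=f\tr h+f\tl h$.

Let $w=f_1\star f_2\star f_3$. The derivation rule gives
\[
  (2\tau-3)w=\sum_{\text{cyclic}}\bigl[P_2\cdot(f_1\star f_2)\bigr]\star f_3 .
\]
This is a sum of a fixed number of functions $(a\star b)(\tau-j)$ with
$j\in\{0,1\}$, $a,b\in X$ and $\|a\|_X\|b\|_X\le C\prod\|f_l\|_X$. By the same
rule, so is $(2\tau-3)^2w$. Now
\[
  w=(2\tau-3)^2w-4P_3w,
\]
and the pieces of $P_3w$ are in $X$. Taking $\Per w$, $w_0$ and $w_2$, we obtain
$\|f_1\circ f_2\circ f_3\|_{X_\circ}\le C\prod\|f_l\|_X$ for each of the three
products. Hence the product is bounded from $X_\circ\times X$ to $X_\circ$ and, by
associativity, from $X_\circ\times X_\circ$ to $X_\circ$. Finally, a character
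vanishing on $X$ would vanish on $X_\circ$ by continuity.
\end{proof}

\begin{corollary}\label{cor:UV}
Assume {\rm(P)}.
\begin{itemize}
\item[(a)] The mappings $g\mapsto U(g)-2ig$ and $g\mapsto V(g)+2ig$ from $X_*$ to
  $X_\tr$ and $X_\tl$, respectively, are entire and bounded on bounded sets.
\item[(b)] There are $C,\rho>0$ such that multiplication by any entire function
  $\varphi$ with $\varphi(0)=\varphi(1)$ acts in $X_*$ with norm at most
  $C\max_{|t|\le\rho}|\varphi(t)|$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), write $t^{k-1}g^{*k}=t^{k-2}\cdot tg^{*k}$ for $k\ge2$, and similarly for
$V$. For (b), write $\varphi=\varphi(0)+t(1-t)\psi$ with $\psi$ entire, and take
$\rho>2$ larger than the norm of multiplication by $t$ in $X$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}--\ref{thm:cont}}\label{sec:proofs}

\subsection{Sufficiency}
We first translate (B1)--(B3) into properties of the three algebras.

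\begin{lemma}\label{lem:B}
Assume {\rm(B1)--(B3)}. Then $X_\tr$ and $X_\tl$ are radical and $X_*$ is a Wiener
algebra.
\end{lemma}

\begin{proof}
Let $\psi$ be a character of $X_\tr$. By the Singer--Wermer theorem \cite{SW}, the
range of a bounded derivation of a commutative Banach algebra is annihilated by all
characters. Thus $\psi(ty)=0$ for $y\in X_\tr$, and
$\psi(f)^k=\psi((1-t)f^{\tr k})$ for $f\in X$. By (B3), $\psi$ vanishes on $X$,
which is impossible. The algebra $X_\tl$ is treated likewise.

By (B1), all differences $\om_n-\om_m$ belong to $X$. Therefore
$\om_n=(\om_n-\om_{n+1})*(\om_n-\om_{n-1})\in X_*$. Suppose that $\chi$ is a
singular character of $X_*$. By Corollary~\ref{cor:UV}(b),
$\chi_1(y):=\chi(\om_1y)$ is also a character, and for $f\in X$
\[
  |\chi_1(f)^k-\chi(f)^k|=|\chi((\om_1-1)f^{*k})|\le C\|t(1-t)f^{*k}\|_X .
\]
If $\chi_1(f)\ne\chi(f)$, then (B2) and the identity
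$(a-b)a^k=(a^{k+1}-b^{k+1})-b(a^k-b^k)$ yield $|\chi(f)|\le\|\be(f)\|_\infty$. If
such $f$ exist, they are dense in $X$, and the inequality holds on all of $X$. But
the sequences $\be(\om_n-\om_m)$ span a dense subspace of $c_0$, so we would get
$\chi=0$ on $X$. Hence $\chi_1=\chi$ on $X$.

It follows that the entire functions $\varphi_f(p):=\chi(\re^{pt}f)$, $f\in X$, are
$2\pi i$-periodic. As their exponential types are uniformly bounded,
\[
  \varphi_f(p)=\sum_{j=d}^{d'}A_j(f)\re^{jp},
\]
where the $A_j$ are continuous linear functionals on $X$, $A_d\ne0$ and
$A_{d'}\ne0$. From $\varphi_{tf}=\varphi_f'$ we get $A_j(tf)=jA_j(f)$. Let
$w=P_kf^{\star k}$, so that $w_j\in X$ by Lemma~\ref{lem:P}. Differentiating the
identity $\varphi_f(p)^k=\chi(\Per(\re^{p\tau}f^{\star k}))$, we find that
\begin{equation}\label{eq:deg}
  P_k\Bigl(\frac d{dp}\Bigr)\varphi_f(p)^k=\sum_{j=0}^{k-1}\re^{jp}\varphi_{w_j}(p).
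\end{equation}
If $d<0$, then the coefficient of $\re^{2dp}$ in \eqref{eq:deg} with $k=2$ gives
$(2d-1)A_d(f)^2=0$. If $d=0$, then the constant terms give
\[
  P_k(0)A_0(f)^k=A_0(w_0)=P_k(0)A_0\bigl((1-t)f^{\tr k}\bigr),
\]
and $A_0(f)=0$ by (B3). Both conclusions contradict $A_d\ne0$, so $d\ge1$.
Similarly, $d'>1$ is excluded by the coefficient of $\re^{2d'p}$ for $k=2$. For
$d'=1$ the coefficient of $\re^{kp}$ gives $A_1(f)^k=A_1(tf^{\tl k})$, which is
excluded by (B3). Hence $d'\le0<d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:direct}
Assume that {\rm(P)} holds and that $X_*$ is a Wiener algebra. Assume also that
either $X_*=X$, or $X_\tr$ and $X_\tl$ are radical. Then $X$ is admissible and the
conclusion of Theorem~\ref{thm:cont} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:shift} we may take $\al=0$. Fix $f_0\in X$. There are a number $N$ and
a neighbourhood $\cO$ of $f_0$ such that $|e_n(\re^{\zeta M}f)|<|\sin\zeta|$ for
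$|n|>N$, $|\zeta|=1$ and $f\in\cO$. Let $Q$ be the projector in $X_*$ that removes
the harmonics with $|n|\le N$. By Wiener's lemma,
$S(\zeta,f):=(\sin\zeta)\delta+Q\re^{\zeta M}f$ is invertible in the unitization of
$X_*$ for $|\zeta|=1$. Therefore
\[
  \phi_0(f):=\frac1{2\pi i}\oint_{|\zeta|=1}\zeta\,
  S(\zeta,f)^{-1}*\partial_\zeta S(\zeta,f)\,d\zeta
\]
is analytic in $f\in\cO$. It takes values in $X_*$, because
$\oint\zeta\cot\zeta\,d\zeta=0$. For $|n|>N$, by \eqref{eq:hat},
$\pi n+e_n(\phi_0(f))$ is the only zero of $F_f$ in the disc $|z-\pi n|\le1$.
Consequently, for every enumeration $\zeta_n=e_n(g)$, where $g$ differs from
$\phi_0(f)$ by a trigonometric polynomial. Thus $g\in X_*$.

Exactly $2N+1$ zeros of $F_f$ lie outside these discs. If the zeros of $F_{f_0}$ are
simple, then these $2N+1$ zeros are analytic in $f$ near $f_0$. Taking $N$ so large
that $|e_n(g_0)|<1$ for $|n|>N$, we obtain the mapping $\phi$ of
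Theorem~\ref{thm:cont}, so far with values in $X_*$.

If $X_*\ne X$, one more step is needed. Since $X_\tr$ is radical, the series for
$\log_\tr(\delta+2if)$ converges in $X_\tr$ and is analytic in $f\in X$. As
$(L_1,\tr)$ is radical as well, \eqref{eq:exp} gives
\[
  2ig=-\log_\tr(\delta+2if)-\bigl(U(g)-2ig\bigr).
\]
By Corollary~\ref{cor:UV}(a), the right-hand side is an analytic $X_\tr$-valued
function of $(f,g)\in X\times X_*$. So $(1-t)g\in X$ by \eqref{eq:incl}. The second
formula in \eqref{eq:exp} gives $tg\in X$ in the same way. Hence $g\in X$, and
$\phi$ is analytic as a mapping into $X$. The case $f_0=g_0=0$ yields (Z2).
\end{proof}

\subsection{Necessity}
In this subsection we assume (P) and (Z1) for $\al=0$; by \eqref{eq:shift}, (Z1)
then holds for all $\al$. Interchanging two zeros of $F_0=\sin$, we see that
$\om_n-\om_m\in X$. As before, this implies that $X_*$ contains all $\om_n$.

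\begin{lemma}\label{lem:rad}
The algebras $X_\tr$ and $X_\tl$ are radical.
\end{lemma}

\begin{proof}
Let $f\in X$ and let $g\in X$ be as in (Z1). Then $U(g)\in X_\tr$ by
Corollary~\ref{cor:UV}(a). For a character $\psi$ of $X_\tr$, \eqref{eq:exp} gives
$1+2i\psi(f)=\re^{-\psi(U(g))}\ne0$. As $f$ is arbitrary, $\psi$ vanishes on $X$,
which is impossible. The proof for $X_\tl$ is the same.
\end{proof}

Suppose now that $\chi$ is a singular character of $X_*$; we shall reach a
contradiction. We identify the unitization of $X_*$ with the algebra $\cY$ of
sequences $a+\be(y)$, $a\in\bC$, $y\in X_*$, under entrywise multiplication, and
extend $\chi$ to $\cY$. We write $\xi\simeq\eta$ if two sequences differ at finitely
many places. If $\xi\in\cY$ and $\xi\simeq\eta$, then $\eta\in\cY$ and
$\chi(\xi)=\chi(\eta)$.

Let $\cE$ be the Banach space of functions $H=a\cos z+b\sin z+\hat h(z)$, $h\in X$,
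with the norm $|a|+|b|+\|h\|_X$. Differentiation is bounded in $\cE$. For
$\xi\in\cY$ put
\[
  H[\xi]:=\bigl((-1)^nH(\pi n+\xi_n)\bigr)_{n\in\bZ}
  =\sum_{k=0}^\infty\frac{H^{(k)}[0]\,\xi^k}{k!}.
\]
Since $H[0]=a+\be(h)$, the series converges in $\cY$. Moreover,
\begin{equation}\label{eq:Hchi}
  \chi(H[\xi])=H^\chi(\chi(\xi)),\qquad
  H^\chi(\zeta):=a\cos\zeta+b\sin\zeta+\chi(\re^{\zeta M}h),
\end{equation}
and $(H')^\chi=(H^\chi)'$.

We call $H$ \emph{regular} if $a^2+b^2\ne0$. Then $H$ is a multiple of some
$F_{f,\al}$ with $f\in X$, where $\al$ is any zero of $a\cos z+b\sin z$. For each
such $\al$ and each enumeration we call $\xi=(\al+\zeta_n)$ a \emph{zero sequence}
of $H$. By (Z1), $\xi=\al+\be(g)$ with $g\in X$. Put
$(\sigma^m\xi)_n:=\pi m+\xi_{n+m}$. The $\sigma^m\xi$, $m\in\bZ$, are zero
sequences, and every zero sequence of $H$ is $\simeq$ to one of them.

\begin{lemma}\label{lem:zeros}
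Let $H$ be regular. Then $H^\chi$ has a zero. If $H^\chi(0)=0$, then $\chi(\xi)=0$
for some zero sequence $\xi$ of $H$.
\end{lemma}

\begin{proof}
Take a zero sequence $\xi=\al+\be(g)$ and put $\zeta_n:=e_n(g)$. Since $H[\xi]=0$,
the number $\chi(\xi)$ is a zero of $H^\chi$.

Choose $N$ so that $r:=\pi N-|\al|$ exceeds the spectral radius of $g$ in $X_*$. The
function
\[
  K(\zeta,t):=\frac{\re^{i\zeta(1-2t)}}{\sin\zeta}
  -\sum_{|m|\le N}\frac{\re^{-2\pi imt}}{\zeta-\pi m}
\]
is analytic for $|\zeta|<\pi(N+1)$ and $t\in\bC$, and $K(\zeta,0)-K(\zeta,1)=2i$. Put
\[
  K_k(t):=\frac{(-1)^{k-1}}{(k-1)!}\,(\partial_\zeta^{k-1}K)(-\al,t),\qquad k\ge1.
\]
Then $K_k(0)=K_k(1)$ for $k\ge2$, and $\max_{|t|\le\rho}|K_k|\le Cr^{-k}$ by Cauchy's
estimates. Also $K_1g\in X$. By Corollary~\ref{cor:UV}(b), the series
$y:=\sum_{k\ge1}K_kg^{*k}/k$ converges in $X_*$. By \eqref{eq:hat} and \eqref{eq:pf},
\[
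  e_n(K_kg^{*k})=\sum_{|m|>N}\frac{\zeta_{n+m}^k}{(-\al-\pi m)^k},\qquad k\ge2.
\]
The function $H(z+\al)$ is a nonzero multiple of the right-hand side of
\eqref{eq:prod}. Let $z\to\pi n-\al$ in that formula, label the factors by $n+m$, and
expand the logarithms of those with $|m|>N$. The result is
\[
  H[0]=c\,\re^{-\be(y)}\prod_{|m|\le N}\sigma^m\xi,
\]
where $c$ is a nonzero multiple of the value of
$\sin\zeta/\prod_{|m|\le N}(\zeta-\pi m)$ at $\zeta=-\al$. Thus $c\ne0$, and applying
$\chi$ proves the second claim.
\end{proof}

\begin{lemma}\label{lem:wiener}
$X_*$ is a Wiener algebra.
\end{lemma}

\begin{proof}
With $\chi$ as above, consider the closed subspace
\[
  \cN:=\{H\in\cE\mid H^\chi(0)=(H^\chi)'(0)=0\}.
\]

\emph{Step 1: $\cN$ contains a regular function.}
Suppose that $\chi(th)=0$ for all $h\in X$. Then
$\chi(\re^{\zeta M}h)=\re^{i\zeta}\chi(h)$. Choosing $h$ with $\chi(h)=i/2$, we get
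$F_h^\chi(\zeta)=\frac i2\re^{-i\zeta}$, contrary to Lemma~\ref{lem:zeros}. Likewise,
$\chi((1-t)h)$ does not vanish for all $h\in X$. Hence
$\chi(th)\chi((1-t)h)\ne0$ for some $h\in X$. The function
\[
  H_*:=-\chi(h)\cos z-\chi(Mh)\sin z+\hat h(z)
\]
belongs to $\cN$. It is regular, since
$\chi(h)^2+\chi(Mh)^2=4\chi(th)\chi((1-t)h)$.

\emph{Step 2: a point of analyticity.}
Let $\al_*$ be the limit of a zero sequence of $H_*$. By Rouch\'e's theorem there
are a number $N$ and a ball $B\subset\cN$ about $H_*$ with the following property:
each $H\in B$ is regular and, for $|n|>N$, has exactly one zero $\pi n+\eta_n(H)$ in
the disc $|z-\pi n-\al_*|<1$, this zero being simple. Put $\eta_n(H):=0$ for
$|n|\le N$. The mapping $\eta:B\to\ell_\infty$ is bounded and has analytic
coordinates, so it is analytic. If $B$ is small enough, then each $\eta(H)$ is
$\simeq$ to a zero sequence of $H$. By Lemma~\ref{lem:zeros}, the countably many sets
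\[
  \{H\in B\mid\chi(\sigma^m\eta(H))=0,\ \|\sigma^m\eta(H)\|_{\cY}\le L\},
  \qquad m\in\bZ,\ L=1,2,\dots,
\]
cover $B$. One of them is dense in a ball $B'\subset B$. For the corresponding $m$,
Lemma~\ref{lem:an} shows that $\Xi:=\sigma^m\eta$ is analytic from $B'$ to $\cY$, and
then $\chi\circ\Xi=0$ on $B'$.

Fix $H_0\in B'$, and let $D:\cN\to\cY$ be the derivative of $\Xi$ at $H_0$, so that
$\chi\circ D=0$. Let $\xi=\al+\be(g)$, $g\in X$, be a zero sequence of $H_0$ with
$\xi\simeq\Xi(H_0)$; then $\chi(\xi)=0$. Put $q:=H_0'[\xi]$ and note that $q_n\ne0$
for large $|n|$. Differentiating the equations for the zeros of $H_0+\la H$ at
$\la=0$, we get
\begin{equation}\label{eq:D}
  H[\xi]\simeq-q\,D(H),\qquad H\in\cN.
\end{equation}

\emph{Step 3: two special directions.}
Put $c:=(H_0^\chi)''(0)$ and
\[
  H_1:=H_0'-c\sin z,\qquad H_2:=\al\cos z-\chi(Mg)\sin z+\hat g(z).
\]
Since $(H_0^\chi)'(0)=0$ and $\al+\chi(g)=0$, both functions belong to $\cN$. With
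$s:=\sum_{k\ge0}(-1)^k\xi^{2k}/(2k+1)!\in\cY$ we have $H_1[\xi]=q-cs\xi$. As
$H_2[0]=\xi$, we also have
\[
  H_2[\xi]=\xi v,\qquad
  v:=1+\sum_{k\ge1}\frac{H_2^{(k)}[0]\,\xi^{k-1}}{k!}\in\cY.
\]
Here $\chi(v)=1$, because $\chi(H_2'[0])=\chi(\xi)=0$. By \eqref{eq:D},
\[
  qv=vH_1[\xi]+csH_2[\xi]\simeq-q\bigl(vD(H_1)+csD(H_2)\bigr).
\]
Cancelling $q_n$ for large $|n|$, we get $v\simeq-vD(H_1)-csD(H_2)$. Applying $\chi$
gives $1=0$. Thus $X_*$ has no singular characters.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cont}]
If (B1)--(B3) hold, then by Lemmas~\ref{lem:P}, \ref{lem:B} and~\ref{lem:direct} the
space $X$ is admissible and the conclusion of Theorem~\ref{thm:cont} holds.

Conversely, let $X$ be admissible. It has property (P) by Lemma~\ref{lem:P}, so
Lemmas~\ref{lem:rad} and~\ref{lem:wiener} apply. Multiplication by $t(1-t)$ is
bounded from $X_*$ to $X$. Since $1\in X_*$, we get (B1), and \eqref{eq:radius} for
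$Y=X_*$ gives (B2). Finally, (B3) follows from Lemma~\ref{lem:rad} and the last two
inclusions in \eqref{eq:incl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Here (P) holds and $X_*=X$. Necessity is Lemma~\ref{lem:wiener}, whose proof does not
use (Z2). Sufficiency and admissibility are contained in Lemma~\ref{lem:direct}.
\end{proof}

\section{Proof of Theorem~\ref{thm:inv}}\label{sec:inv}

In both cases $X$ has property (P) by Lemma~\ref{lem:P}. Let $g\in X$. By
Theorem~A(iii) for the space $L_1$, there is a unique $f\in L_1$ such that
$\pi n+e_n(g)$ are the zeros of $F_f$. The first identity in \eqref{eq:exp} is
formula \eqref{eq:inv}.

By Corollary~\ref{cor:UV}(a), the mapping $U:X\to X_\tr$ is entire and bounded on
bounded sets. Since $X_\tr$ is a Banach algebra, \eqref{eq:inv} shows that the same
is true of $g\mapsto f\in X_\tr$. By \eqref{eq:incl}, it is then true of
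$g\mapsto(1-t)f\in X$. The second identity in \eqref{eq:exp} gives the same
conclusion for $g\mapsto tf\in X$. Adding, we see that $f\in X$ and that $g\mapsto f$
is entire and bounded on bounded sets. The Lipschitz property follows from Cauchy's
estimates.\qed

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:fail}
\emph{Theorem~A(i) is false without} (A3).
Let $f_0(t):=1/(t\log^2t)$ for $0<t<\re^{-2}$ and $f_0(t):=0$ otherwise, so that
$\|f_0\|_{L_1}=1/2$. Let $X$ consist of the functions
\[
  f=\sum_{k=1}^\infty c_kf_0^{*k}+h,\qquad
  \|f\|_X:=\sum_{k=1}^\infty|c_k|+\|h\|_{L_2}<\infty.
\]
This representation is unique. Indeed, suppose that $\sum c_kf_0^{*k}\in L_2$ and
that $c_m$ is the first nonzero coefficient. Since $e_n(f_0)\to0$, we get
$\be(f_0)^m\in\ell_2$, and hence $\int_0^\eps f_0^{*m}=\mathrm O(\eps^{1/2})$. But
this integral is at least $(\int_0^{\eps/m}f_0)^m=\log^{-m}(m/\eps)$ for small $\eps$.

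Thus $X$ is a separable Banach space containing the trigonometric polynomials. It
satisfies (A1) because $L_1*L_2\subset L_2$. Further,
\[
  0\le tf_0^{*k}\le\Per(\tau f_0^{\star k})=k\,(tf_0)*f_0^{*(k-1)},
\]
and the last function has $L_2$-norm at most $k2^{1-k}\|tf_0\|_{L_2}$. So
$tX\subset L_2$, and (A2) holds. The functional $\chi(f):=\sum c_k$ is a singular
character, and (Z1) fails.

It fails, in particular, for $f=\frac i2f_0$. If $\pi n+e_n(g)$ were the zeros of
$F_f$ with $g\in X$, then by \eqref{eq:Hchi} the number $\chi(g)$ would be a zero of
$F_f^\chi(\zeta)=\frac i2\re^{-i\zeta}$. Note that Theorem~\ref{thm:inv} does hold in
this space.
\end{example}

\begin{example}\label{ex:weight}
\emph{Admissible spaces that are not algebras.}
For $a,b\ge0$ let $X$ be the space with the norm
$\|f\|_X:=\int_0^1|f|\,t^{-a}(1-t)^{-b}\,dt$. If $a,b\le1$, then (B1) is clear. We
have $\|t(1-t)y\|_X\le\|y\|_{L_1}$, so (B2) follows from \eqref{eq:radius} for
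$Y=L_1$. As $t^{-a}$ is nonincreasing,
\[
  \|(1-t)f^{\tr k}\|_X\le\|t^{-a}f\|_{L_1}\|f^{\tr(k-1)}\|_{L_1}.
\]
This estimate and its reflection give (B3). Hence $X$ is admissible.

Let $f_\eps$ be $\eps^{-1}$ times the indicator of $(\frac12,\frac12+\eps)$. These
functions are bounded in $X$ as $\eps\to0$, and $f_\eps*f_\eps$ is a probability
density on $(0,2\eps)$. If $a>0$, then $\|f_\eps*f_\eps\|_X\to\infty$, so (A1) fails.
If $a>1$, then $\|t(1-t)(f_\eps*f_\eps)\|_X\to\infty$, so $X$ is not admissible, by
Lemmas~\ref{lem:P} and~\ref{lem:alg}. The exponent $b$ is treated symmetrically.
\end{example}

\begin{example}\label{ex:wiener}
\emph{Wiener algebras.}
Condition (A3) rules out singular characters, so Theorem~A is a special case of our
results. Next, a Banach space containing all $\om_n$ that is an ideal in a Wiener
algebra is itself a Wiener algebra, since $y/(1+y)=y-y\cdot y/(1+y)$. This covers
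$L_p$ for $1\le p\le\infty$, $C[0,1]$, and the functions of bounded variation. By
induction on $k$ and the formula $(f*h)'=f'*h+(f(0)-f(1))h$, it also covers
$W_p^k(0,1)$ and $C^k[0,1]$. We claim no novelty for these classical spaces; cf.\
\cite{HM09}.

For an example of a different kind, let $\Omega\supset[0,1]$ be a bounded convex
domain in $\bC$ and $X=H^\infty(\Omega)$. The integrals defining $f\tr h$ and
$f\tl h$, taken along segments, are analytic in $\Omega$, and
\[
  |(f*h)(t)|\le C\|f\|_X\int_0^1\bigl(|h(\theta t)|+|h(1+\theta(t-1))|\bigr)\,d\theta,
  \qquad t\in\Omega.
\]
For $\theta\le\theta_0<1$ the arguments of $h$ stay in a compact subset of $\Omega$.
By Montel's theorem the operator $h\mapsto f*h$ is therefore compact. If
$1+e_n(f)\ne0$ for all $n$, then $h\mapsto h+f*h$ is injective, hence invertible,
which gives Wiener's lemma. Thus $f$ extends to a bounded analytic function in
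$\Omega$ if and only if $g$ does.
\end{example}

\begin{remark}
Two points are left open. First, the proofs show that (Z1) implies (Z2) for every
space with property (P), but we do not know whether it does so for an arbitrary
Banach space. Second, the necessity of $tX\subset X$ relies on letting $\al$ vary.
For $\al=0$ alone, \eqref{eq:hat} gives $\zeta_n(1+\mathrm o(1))=-e_n(f)$, so that
(Z1) also holds in the periodic Sobolev space $W_2^1$, which is not invariant under
multiplication by $t$. We have not described the non-invariant spaces that have
properties (Z1) and (Z2) for just one value of $\al$.
\end{remark}

\end{document}
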